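\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\eqv}{\dashv\vdash}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\chop}{\mathbin{\ast\ast}}
\newcommand{\run}{\mathit{run}}

\title{A B\"uchi Theorem for Constructive Reasoning about Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The trace-based Hoare logic of Nakata and Uustalu leaves entailment between trace assertions to a constructive meta-logic, where the classical decision procedures do not apply. We show that constructive entailment can nevertheless be axiomatized and decided. Our assertions describe streams of decidable observations. They may use all intuitionistic connectives and nested inductive and coinductive definitions, provided that the inductive definitions used as hypotheses are finitary. The usual rules of induction and coinduction derive exactly those assertions that are provable in second-order Heyting arithmetic, or equivalently in intuitionistic set theory with dependent choice, and this set is decidable. As a consequence, it is decidable which first-order and weak monadic sentences about order and a stream Heyting arithmetic proves. We also prove that the full monadic theory S1S, with unrestricted quantification over streams, is decidable in the topological model of intuitionistic analysis.
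\end{abstract}

\section{Introduction}

Classical reasoning about infinite runs has a settled foundation. The monadic second-order theory S1S of streams is decidable \cite{Buc}, and the rules of induction and coinduction are complete for the linear-time $\mu$-calculus \cite{Kai,Wal}. These results do not tell us what can be proved constructively. Constructively, one cannot show that a run which does not diverge terminates, and complementation of B\"uchi automata is not available \cite{LS}.

Nakata and Uustalu \cite{NU} gave a constructive Hoare logic for possibly nonterminating While programs. It is complete relative to entailment between trace predicates, and it deliberately fixes neither a language for these predicates nor a proof system for entailment. They stress that classically equivalent specifications come apart in this setting. With Bezem \cite{BNU}, they found a whole hierarchy of readings of the single property ``finitely often''. Such distinctions have been established one at a time. One would like an expressive assertion language in which all of them are settled by an algorithm, together with a proof system that misses none of the entailments that do hold.

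In this paper, we provide both. The language is the linear-time $\mu$-calculus over a finite alphabet, with intuitionistic implication. We call an assertion \emph{tame} if the inductive definitions that it uses as hypotheses are finitary. Tame assertions cover linear temporal logic, first-order and weak monadic logic of order, and coinductive definitions with finitary inductive ones nested inside. Our first result is that Kozen's rules, on an intuitionistic base, are complete for tame assertions with respect to the topological model over Baire space (Proposition~\ref{complete}). All constructive theories from second-order Heyting arithmetic to set theory with dependent choice therefore prove the same tame assertions.

Our second result is that the full theory S1S of this model is decidable (Proposition~\ref{s1s}). This covers arbitrary assertions, tame or not, as well as the chop and iteration connectives of \cite{NU}. Together, the two results show that constructive \emph{provability} of tame assertions is decidable (Corollary~\ref{main}). We deduce the same for weak monadic sentences in Heyting arithmetic, and for trace-based Hoare triples about While programs with uninterpreted actions and tests.

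Both results exploit a finiteness property that survives the loss of excluded middle: an assertion can distinguish only finitely many kinds of finite prefix. For this, the observations made of a single state must be decidable. We do not settle completeness for assertions that are not tame. Our metatheory is classical, and the proofs have not been mechanized.

Section~\ref{sec:ass} introduces the assertions and the model. Section~\ref{sec:calc} presents the calculus and proves it sound and complete. Section~\ref{sec:dec} proves decidability. Section~\ref{sec:rel} applies the results to arithmetic and to Hoare logic, and Section~\ref{sec:ex} gives examples. Related work and conclusions are in Sections~\ref{sec:work} and~\ref{sec:concl}.

\section{Assertions}\label{sec:ass}

Let $A$ be a finite nonempty alphabet. A letter typically records the truth values of finitely many decidable state predicates. A \emph{stream} is an element $\alpha$ of $A^\omega$, and $\alpha[n,m)$ is the word $\alpha(n)\cdots\alpha(m-1)$. \emph{Formulas} are given by
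\[
\varphi ::= \bot \mid \top \mid a \mid X \mid \nx\varphi \mid \varphi\wedge\varphi \mid \varphi\vee\varphi \mid \chi\to\varphi \mid \mu X.\varphi \mid \nu X.\varphi ,
\]
where $a\in A$. An antecedent $\chi$ is an arbitrary closed formula, so definitions are strictly positive. They must also be guarded: in $\eta X.\varphi$, with $\eta\in\{\mu,\nu\}$, every free occurrence of $X$ in $\varphi$ lies under a $\nx$. An \emph{assertion} is a closed formula. We abbreviate
\[
\neg\chi=\chi\to\bot,\qquad \F\chi=\mu X.\,\chi\vee\nx X,\qquad \G\chi=\nu X.\,\chi\wedge\nx X .
\]
Least and greatest solutions of finite guarded systems of equations are expressed as usual, by eliminating one variable at a time (Beki\'c's lemma).

The meaning of a formula is defined in second-order Heyting arithmetic HAS. Given $\alpha$ and sets of numbers for the free variables, $\varphi$ denotes a set of positions. The letter $a$ holds at $n$ if $\alpha(n)=a$, and $\nx\varphi$ holds at $n$ if $\varphi$ holds at $n+1$. The connectives are those of HAS, applied at each position, and $\mu$ and $\nu$ denote least and greatest fixed points. Truth of an assertion at $n$ depends only on the suffix of $\alpha$ at $n$. We write $\alpha\models\varphi$ for truth at $0$.

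A formula $\mu X.\varphi$ is \emph{finitary} if $X$ is not free in any subformula of $\varphi$ of the form $\nu Z.\psi$ or $\chi\to\psi$. An occurrence of a subformula is \emph{negative} if it lies within an odd number of antecedents, and \emph{positive} otherwise. An assertion is \emph{tame} if all its negative $\mu$-subformulas are finitary. For instance, everything built from letters, $\nx$, $\F$, $\G$ and the connectives is tame. The assertion $\mu X.\,\G(b\to\nx X)$ is not finitary, so it may occur in a tame assertion only positively.

The \emph{closure} of $\varphi$ is the least set that contains $\varphi$, contains the immediate subformulas of its members other than fixed points, and contains the unfolding $\psi[\eta X.\psi/X]$ of each member $\eta X.\psi$. It is finite: its members are the subformulas of $\varphi$, with the variables bound further out replaced by their fixed-point formulas.

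\subsubsection*{The topological model}

Let $Y=\N^\omega$ be Baire space and $\Op$ its complete Heyting algebra of open sets. For $s\in\N^*$, let $Y_s$ be the set of points extending $s$. We write $y|n$ for the prefix of $y$ of length $n$. In the topological model \cite{Mos,FH}, truth values are elements of $\Op$. Number quantifiers range over $\N$, stream quantifiers over continuous maps $Y\to A^\omega$, and set quantifiers over $\Op^\N$. An existential quantifier is a union, and a universal quantifier is the interior of an intersection. A sentence is \emph{true in the model} if its value is $Y$.

Thus, for continuous $\alpha:Y\to A^\omega$, an assertion has a value $\sem{\varphi}_\alpha\in\Op^\N$. We have $\sem{a}_\alpha(n)=\{y\mid\alpha(y)(n)=a\}$, the operator $\nx$ is the shift, and connectives and fixed points are computed in $\Op^\N$. We call $\varphi$ \emph{valid} if $\sem{\varphi}_\alpha(0)=Y$ for all continuous $\alpha$.

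A theory is \emph{adequate} if it includes HAS and all its theorems in the language of HAS are true in the model. The model is the second-order part of the $\Op$-valued universe of sets, which satisfies intuitionistic Zermelo--Fraenkel set theory IZF and dependent choice DC \cite{Gra,FH}. Hence HAS, intuitionistic higher-order arithmetic, IZF and IZF+DC are all adequate.

\section{A calculus for entailment}\label{sec:calc}

\subsection{Inference rules}

Judgements have the form $\varphi\vdash\psi$ for assertions $\varphi,\psi$. We write $\varphi\eqv\psi$ for the two judgements in opposite directions. The calculus consists of intuitionistic propositional logic and the rules in Figure~\ref{rules}.

\begin{figure}[ht]
\[
\begin{array}{c}
\top\vdash\bigvee_{a\in A}a \qquad a\wedge b\vdash\bot\quad(a\neq b)
\qquad \dfrac{\varphi\vdash\psi}{\nx\varphi\vdash\nx\psi}\\[3ex]
\nx\bot\eqv\bot\qquad \nx\top\eqv\top\qquad
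\nx(\varphi\star\psi)\eqv\nx\varphi\star\nx\psi\quad(\star\in\{\wedge,\vee,\to\})\\[2ex]
\eta X.\varphi\eqv\varphi[\eta X.\varphi/X]\qquad
\dfrac{\varphi[\psi/X]\vdash\psi}{\mu X.\varphi\vdash\psi}\qquad
\dfrac{\psi\vdash\varphi[\psi/X]}{\psi\vdash\nu X.\varphi}
\end{array}
\]
\caption{Inference rules for entailment}\label{rules}
\end{figure}

Substitution is monotone: $\psi\vdash\psi'$ gives $\varphi[\psi/X]\vdash\varphi[\psi'/X]$. This follows by induction on $\varphi$, with its other free variables instantiated by arbitrary assertions.

\subsection{Soundness}

\begin{prop}[Soundness]\label{sound}
If $\varphi\vdash\psi$, then HAS proves that, for every stream, $\psi$ holds at every position at which $\varphi$ holds.
\end{prop}
\begin{proof}
By induction on the derivation. The axioms for letters hold because a stream has exactly one letter at each position. The rules for $\nx$ hold because it substitutes $n+1$ for $n$. The remaining rules are the defining properties of least and greatest fixed points.
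\end{proof}

\subsection{Derivatives}

For a formula whose free variables occur only under $\nx$, we define its derivative by a letter $a$ as follows:
\[
\partial_a a=\top,\qquad \partial_a b=\bot\ \ (b\ne a),\qquad \partial_a\nx\varphi=\varphi,\qquad
\partial_a(\eta X.\varphi)=(\partial_a\varphi)[\eta X.\varphi/X],
\]
and $\partial_a$ commutes with $\bot,\top,\wedge,\vee,\to$. By guardedness, the recursion never reaches a variable. Consequently $\partial_a$ commutes with substitution of assertions, and a closed fixed point has the same derivatives as its unfolding.

\begin{lem}\label{deriv}
For any assertions $\varphi,\psi$ and letter $a$:
\begin{enumerate}
\item $a\wedge\varphi\eqv a\wedge\nx\partial_a\varphi$;
\item if $\varphi\vdash\psi$, then $\partial_a\varphi\vdash\partial_a\psi$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By induction on the number of symbols of $\varphi$ that are not under a $\nx$. Unfolding a fixed point decreases this number. The other cases follow from the axioms for letters and $\nx$.

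(2) By induction on the derivation. Propositional rules are mapped to propositional rules. The axioms of Figure~\ref{rules} are mapped to propositionally derivable judgements, and the conclusion of the rule for $\nx$ is mapped to its premise. If $\mu X.\varphi\vdash\psi$ was inferred from $\varphi[\psi/X]\vdash\psi$, then monotonicity and the induction hypothesis give
\[
\partial_a(\mu X.\varphi)=(\partial_a\varphi)[\mu X.\varphi/X]\vdash(\partial_a\varphi)[\psi/X]=\partial_a(\varphi[\psi/X])\vdash\partial_a\psi .
\]
The case of $\nu$ is dual.
\end{proof}

A \emph{stream algebra} is a Heyting algebra $H$ with an order isomorphism $H\to H^A$, written $h\mapsto(\partial_a h)_{a\in A}$. Each $\partial_a$ then preserves the Heyting operations and all existing joins and meets. The letter $a$ denotes the element whose $a$-derivative is $\top$ and whose other derivatives are $\bot$. The element $\nx h$ is the one with all derivatives equal to $h$. We put $a\cdot h=a\wedge\nx h$, and extend to words by $\partial_{ua}h=\partial_a\partial_u h$ and $ua\cdot h=u\cdot(a\cdot h)$, with the empty word $\varepsilon$ acting as the identity. Comparing derivatives, we get
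\begin{equation}\label{basic}
u\cdot h\le g\iff h\le\partial_u g,\qquad
g\wedge u\cdot h=u\cdot(\partial_u g\wedge h),\qquad
h=\bigvee_a a\cdot\partial_a h .
\end{equation}
Given a valuation $\rho$ of the variables, a formula has a value $\varphi^H(\rho)$, provided that the required least prefixed points and greatest postfixed points exist. They always exist if $H$ is complete.

Let $\Li$ be the countable Heyting algebra of assertions modulo $\eqv$. By Lemma~\ref{deriv}, the map $h\mapsto(\partial_a h)_a$ is well defined and monotone, with monotone inverse $(h_a)_a\mapsto\bigvee_a a\wedge\nx h_a$. So $\Li$ is a stream algebra. By the fixed-point rules, $\varphi^\Li(\rho)$ exists and is the class of the corresponding substitution instance of $\varphi$.

An element $h$ of a stream algebra is \emph{regular} if $\{\partial_u h\mid u\in A^*\}$ is finite.

\begin{lem}\label{locfin}
Let $B$ and $C$ be finite subsets of a Heyting algebra. The closure $E$ of $B$ under $\bot,\top,\wedge,\vee$ and the maps $h\mapsto(c\to h)$ for $c\in C$ is finite.
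\end{lem}
\begin{proof}
By induction on $|C|$, for all Heyting algebras at once. For $c\in C$, take the quotient by the filter generated by $c$. There $c$ becomes $\top$ and its map becomes the identity, so the image of $E$ is finite by the induction hypothesis. As $c\to h$ depends only on the image of $h$, there are finitely many elements $c\to h$ with $c\in C$ and $h\in E$. Together with $B$, they generate $E$ as a bounded distributive lattice. So $E$ is finite.
\end{proof}

\begin{lem}\label{regular}
Let $H$ be $\Li$ or a complete stream algebra. If the values of $\rho$ are regular, then so is $\varphi^H(\rho)$.
\end{lem}
\begin{proof}
By induction on $\varphi$. The antecedents that occur in the closure of $\varphi$ are closed proper subformulas of $\varphi$, so their values are regular. Let $C$ be the finite set of all derivatives of these values. Let $B$ consist of the values of the members of the closure and all derivatives of $\rho(X)$ for $X$ free in $\varphi$. Let $E$ be as in Lemma~\ref{locfin}.

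For $\psi$ in the closure, we have $\partial_a(\psi^H(\rho))\in E$, by induction on the number of symbols of $\psi$ not under a $\nx$. Indeed, a fixed point has the same value as its unfolding, $\partial_a$ preserves the connectives, and the cases of letters, free variables and $\nx$ are immediate. So $\partial_a$ maps $B$ into $E$ and $C$ into $C$, and therefore $E$ into $E$. Since $E$ is finite and contains $\varphi^H(\rho)$, we are done.
\end{proof}

\begin{cor}\label{automaton}
Every element of $\Li$ is regular. From an assertion $\chi$, one can compute a deterministic finite automaton $(Q,q_0,\cdot)$ and iterated derivatives $\chi_q$ of $\chi$, for $q\in Q$, such that $\chi_{q_0}=\chi$ and $\partial_a\chi_q\eqv\chi_{q\cdot a}$.
\end{cor}
\begin{proof}
Such data exist by Lemma~\ref{regular}. They are found by enumerating candidates and derivations.
\end{proof}

A function $f$ on $A^*$ is \emph{finite-state} if $f(u)=f_{q_0\cdot u}$ for some deterministic finite automaton and some family $(f_q)_{q\in Q}$.

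\begin{lem}\label{joins}
For any finite-state $f:A^*\to\Li$, the join $\bigvee_{u\in A^*}u\cdot f(u)$ exists in $\Li$.
\end{lem}
\begin{proof}
Let $(x_q)_q$ be the least prefixed point of the system
\[
x_q=f_q\vee\bigvee_a a\cdot x_{q\cdot a}.
\]
By unfolding, $u\cdot f(u)\le x_{q_0}$ for all $u$. Let $g$ be any upper bound of these elements, and put $z_q=\bigwedge\{\partial_u g\mid q_0\cdot u=q\}$. This is a finite meet, because $g$ is regular. By \eqref{basic}, $f_q\le z_q$. Also $z_{q\cdot a}\le\partial_a z_q$, that is, $a\cdot z_{q\cdot a}\le z_q$. So $(z_q)_q$ is a prefixed point, and $x_{q_0}\le z_{q_0}\le g$.
\end{proof}

\subsection{Completeness}

Fix a tame assertion $\varphi_0$ such that $\top\vdash\varphi_0$ is not derivable. The natural way to get a countermodel is to complete $\Li$. But a completion has new elements, which could serve as new invariants and so change the fixed points. We therefore complete only a part of $\Li$, small enough that no new \emph{regular} element appears. By Lemma~\ref{regular}, the fixed points of the completion are then old elements, to which the rules of the calculus apply.

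Let $D\subseteq\Li$ be the bounded sublattice generated by all derivatives of members of the closure of $\varphi_0$. It is finite and closed under derivatives. Call the elements $u\cdot d$ with $d\in D$ \emph{basic}. Let $K$ be the set of elements of $\Li$ that are joins, finite or infinite, of basic elements.

\begin{lem}\label{K}
$K$ contains $D$ and the letters. It is closed under $\wedge$, under all joins that exist in $\Li$, and under $\partial_a$, $a\cdot(-)$ and $\nx$. Below any $h\in\Li$, there is a greatest element $h^\circ$ of $K$.
\end{lem}
\begin{proof}
Closure under joins is clear. If $|u|\ge|v|$ and $d'\in D$, then $\partial_u(v\cdot d')\in D$. So, by \eqref{basic}, the meet of two basic elements is basic. In a Heyting algebra, meets distribute over existing joins, which gives closure under $\wedge$. The maps $\partial_a$ and $a\cdot(-)$ preserve joins and basic elements. Moreover, $\nx h=\bigvee_a a\cdot h$ and $a=a\cdot\top$.

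Let $f(u)$ be the greatest element of $D$ below $\partial_u h$. Since $h$ is regular, $f$ is finite-state. The element $h^\circ=\bigvee_u u\cdot f(u)$ exists by Lemma~\ref{joins}, and it is the join of all basic elements below $h$.
\end{proof}

A \emph{cover} is either a pair of elements of $K$ or a family $(u\cdot f(u))_u$ with $f:A^*\to K$ finite-state. There are countably many covers, and their joins lie in $K$. By \eqref{basic}, if $(g_i)_i$ is a cover with join $g$ and $k\in K$, then $(k\wedge g_i)_i$ is a cover with join $k\wedge g$.

An \emph{ideal} is a downward closed subset of $K$ that contains $\bot$ and contains the join of every cover included in it. Ideals form a complete lattice $\Omega$, in which meets are intersections. For $k\in K$, the set $\dn k$ of elements of $K$ below $k$ is an ideal.

\begin{lem}\label{embed}
$\Omega$ is a complete Heyting algebra. There is an order embedding $e:\Omega\to\Op$ that preserves all meets, all joins and implication.
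\end{lem}
\begin{proof}
Assign a cover to each level of the tree $\N^*$, so that every cover is assigned infinitely often. We label each node $s$ by some $k_s\in K\setminus\{\bot\}$, starting with $\top$ at the root. Let $(g_i)_i$, with join $g$, be the cover at the level of $s$.
\begin{itemize}
\item If $k_s\le g$, the labels of the children of $s$ enumerate all $k\neq\bot$ such that $k\le k_s\wedge g_i$ for some $i$.
\item Otherwise, they enumerate all $k\neq\bot$ such that $k\le k_s$.
\end{itemize}
These sets are nonempty and countable, and repetitions are allowed. For every ideal $I$, we have:
\begin{quote}
$(*)$ if $k\le k_s$ and $k\notin I$, then some child of $s$ has a label that is below $k$ and not in $I$.
\end{quote}
In the first case, $k$ is the join of the cover $(k\wedge g_i)_i$, so some $k\wedge g_i$ will do. In the second, $k$ itself will do.

Put $e(I)=\{y\mid\exists n.\,k_{y|n}\in I\}$. Then
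\begin{equation}\label{force}
Y_s\subseteq e(I)\iff k_s\in I .
\end{equation}
For if $k_s\notin I$, repeated use of $(*)$ gives a branch through $s$ with no label in $I$. The converse is trivial. By \eqref{force}, $e$ preserves all meets. It reflects the order, since for $k\in I\setminus J$ property $(*)$ gives a child of the root with a label in $I\setminus J$.

For joins, fix $y$ and let $I_y=\{k\mid\forall n.\,k_{y|n}\not\le k\}$. This is an ideal: if the labels along $y$ fall below the join of a cover, they later fall below a member of that cover. We have $y\notin e(I)$ iff $I\subseteq I_y$. Hence $e$ preserves all joins, and $\Omega$ inherits the infinite distributive law from $\Op$.

For implication, $e(I\to J)\subseteq e(I)\to e(J)$ follows from preservation of meets. Conversely, suppose $Y_s\cap e(I)\subseteq e(J)$. Then $\dn k_s\cap I\subseteq J$. Otherwise $(*)$ would give a child of $s$ with a label in $I\setminus J$, contradicting \eqref{force}. So $k_s\in(I\to J)$, and $Y_s\subseteq e(I\to J)$.
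\end{proof}

\begin{lem}\label{principal}
With $\partial_a I=\{k\mid a\cdot k\in I\}$, the lattice $\Omega$ is a stream algebra. The map $k\mapsto\dn k$ is an embedding of bounded lattices that preserves derivatives, letters and $\nx$. Its image is the set of regular elements of $\Omega$.
\end{lem}
\begin{proof}
The set $\partial_a I$ is an ideal, since $a\cdot(-)$ maps covers to covers, up to padding by $\bot$. Given ideals $(I_a)_a$, the set $\{k\mid\forall a.\,\partial_a k\in I_a\}$ is an ideal, since
\[
\partial_a\bigvee_u u\cdot f(u)=\partial_a f(\varepsilon)\vee\bigvee_v v\cdot f(av).
\]
These two constructions are monotone, and they are mutually inverse by \eqref{basic}. The map $\dn$ is a lattice embedding because pairs are covers. It preserves derivatives by \eqref{basic}, and hence also letters and $\nx$. In particular, $\dn k$ is regular.

Conversely, let $I$ be regular. Let $f(u)$ be the greatest element of $D\cap\partial_u I$. Then $f$ is finite-state, so $k=\bigvee_u u\cdot f(u)$ belongs to $I$. Every basic element of $I$ is below $k$, and every element of $I$ is a join of those. Hence $I=\dn k$.
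\end{proof}

Let $\rho$ be a valuation in $K$. By Lemmata~\ref{regular} and~\ref{principal}, every formula $\psi$ has a unique value $\psi^K(\rho)\in K$ such that
\[
\psi^\Omega(\dn\rho)=\dn\psi^K(\rho).
\]
This interpretation treats $\bot,\top,\wedge,\vee,\nx$ and letters as $\Li$ does. The value of $\chi\to\theta$ is the greatest $k\in K$ with $k\wedge\chi^K\le\theta^K(\rho)$. The values of $\mu X.\theta$ and $\nu X.\theta$ are fixed points of $k\mapsto\theta^K(\rho[X\mapsto k])$. They are, respectively, its least prefixed point and its greatest postfixed point in $K$.

Rename the bound variables of $\varphi_0$ apart. Let $\rho_0$ send each of them to the member of the closure of $\varphi_0$ that corresponds to its binder. Then $\psi^\Li(\rho_0)\in D$ for every subformula $\psi$ of $\varphi_0$.

\begin{lem}\label{compare}
Let $\psi$ be an occurrence of a subformula in $\varphi_0$ and $\rho$ a valuation in $K$.
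\begin{enumerate}
\item If $\psi$ is positive, then $\psi^K(\rho)\le\psi^\Li(\rho)$.
\item If $\psi$ is negative and $\rho$ agrees with $\rho_0$ on the variables bound by $\nu$, then $\psi^\Li(\rho)\le\psi^K(\rho)$.
\end{enumerate}
\end{lem}
\begin{proof}
By simultaneous induction on $\psi$. Only implications and fixed points need an argument. We omit $\rho$ and display only the value given to $X$. An antecedent $\chi$ is closed and has the opposite polarity, so the other half of the induction hypothesis applies to it.

(1) There are three cases.
\begin{itemize}
\item $\psi=\chi\to\theta$: We have $\psi^K\wedge\chi^\Li\le\psi^K\wedge\chi^K\le\theta^K\le\theta^\Li$, so $\psi^K\le\psi^\Li$.
\item $\psi=\nu X.\theta$: For $k=\psi^K$, we have $k=\theta^K(k)\le\theta^\Li(k)$. Coinduction in $\Li$ gives $k\le\psi^\Li$.
\item $\psi=\mu X.\theta$: For $h=\psi^\Li$, we have $\theta^K(h^\circ)\le\theta^\Li(h^\circ)\le\theta^\Li(h)=h$. The left-hand side is in $K$, so it is below $h^\circ$. Hence $\psi^K\le h^\circ\le h$.
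\end{itemize}

(2) As antecedents are closed, the free variables of $\psi$ have negative binders. If $\psi$ is an implication or a $\nu$-formula, tameness implies that all these binders are $\nu$. In those two cases, therefore, $h=\psi^\Li(\rho)$ equals $\psi^\Li(\rho_0)$ and lies in $K$.
\begin{itemize}
\item $\psi=\chi\to\theta$: We have $h\wedge\chi^K\le h\wedge\chi^\Li\le\theta^\Li\le\theta^K$, so $h\le\psi^K$.
\item $\psi=\nu X.\theta$: Here $h=\rho_0(X)$, so the induction hypothesis applies to $\rho[X\mapsto h]$. It gives $h=\theta^\Li(h)\le\theta^K(h)$, whence $h\le\psi^K$.
\item $\psi=\mu X.\theta$: For $k=\psi^K$, we have $\theta^\Li(k)\le\theta^K(k)=k$. Induction in $\Li$ gives $\psi^\Li\le k$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}[Completeness]\label{complete}
If a tame assertion $\varphi$ is valid, then $\top\vdash\varphi$.
\end{prop}
\begin{proof}
We show that $\varphi_0$ is not valid. By Lemma~\ref{compare}, $\varphi_0^K\le\varphi_0^\Li\ne\top$. So $e(\varphi_0^\Omega)\ne Y$.

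Define $\bar e:\Omega\to\Op^\N$ by $\bar e(I)(n)=e(\nx^n I)$. On $\Omega\cong\Omega^A$, the map $\nx$ is the diagonal. Hence $\bar e$ preserves all meets, all joins and implication, and it takes $\nx$ to the shift. For each $n$, the open sets $\bar e(a)(n)$, $a\in A$, partition $Y$. They therefore define a continuous $\alpha:Y\to A^\omega$ with $\sem{a}_\alpha=\bar e(a)$.

By induction on formulas, $\bar e$ carries values in $\Omega$ to values in $\Op^\N$, for all valuations. In the fixed-point cases, it carries each transfinite approximant to the corresponding approximant. Thus $\sem{\varphi_0}_\alpha(0)=e(\varphi_0^\Omega)\ne Y$.
\end{proof}

\section{Decidability}\label{sec:dec}

We decide validity in a larger language. Formulas of S1S have number variables and stream variables, each stream variable with its own finite alphabet. The atomic formulas are $m<n$ and $\alpha(n)=a$. All connectives and both kinds of quantifier are allowed. Binary streams are the decidable sets of numbers, so classically this is B\"uchi's language.

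We use Rabin's theorem \cite{Rab}: the classical monadic second-order (MSO) theory of $\N^*$ with the prefix order is decidable. In MSO, one can quantify over branches and over labellings by a finite set. For labels in a finite monoid, one can also express the product of the labels along a finite path.

\subsection{Stream quantifiers}

A \emph{presentation} is a map $\ell:\N^*\to A^*$ such that
\[
\alpha_\ell(y)=\ell(y|0)\,\ell(y|1)\,\ell(y|2)\cdots
\]
is infinite for every $y\in Y$. Then $\alpha_\ell$ is continuous. The difficulty with a quantifier over a second stream $\beta$ is that $\beta(y)(n)$ may be determined arbitrarily much deeper in the tree than $\alpha_\ell(y)(n)$. We absorb this delay into blocks and record only the image of each block in a finite monoid.

Let $g:(A\times B)^*\to M$ be a morphism to a finite monoid. For $u\in A^*$, let $\hat g(u)$ be the set of all $g(v)$ such that $v$ projects to $u$. Then $\hat g$ is a morphism to the finite monoid of subsets of $M$.

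\begin{lem}\label{lift}
One can compute an MSO formula $\mathit{Lift}(\lambda,\kappa)$, about labellings $\lambda$ by subsets of $M$ and $\kappa$ by elements of $M$, such that for every presentation $\ell$ over $A$:
\begin{enumerate}
\item if $\mathit{Lift}(\hat g\ell,\kappa)$, then $\kappa=g\ell'$ for a presentation $\ell'$ of $(\alpha_\ell,\beta)$, for some continuous $\beta:Y\to B^\omega$;
\item for every continuous $\beta:Y\to B^\omega$, some presentation $\ell'$ of $(\alpha_\ell,\beta)$ satisfies $\mathit{Lift}(\hat g\ell,g\ell')$.
\end{enumerate}
\end{lem}
\begin{proof}
The formula says that there is a set $S$ of nodes with the following properties. It contains the root and meets every branch infinitely often. Whenever $r,r',r''$ are consecutive members of $S$ on a branch, $\kappa(r'')$ belongs to the product of $\lambda$ along the path $[r,r')$. At all other nodes, $\kappa$ is the unit of $M$.

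(1) For each such $r''$, choose as $\ell'(r'')$ a word that has image $\kappa(r'')$ and projects to the concatenation of $\ell$ along $[r,r')$. Let $\ell'$ be empty elsewhere. Along each branch $y$, the concatenation of $\ell'$ projects to $\alpha_\ell(y)$, as required.

(2) We build $S$ in layers. The first two are the root and its children. Let $r'$ be in the last layer built, and let $m$ be the length of the concatenation of $\ell$ over the proper prefixes of $r'$. Put into the next layer the minimal proper extensions $r''$ of $r'$ such that $\beta(y)[0,m)$ is constant on $Y_{r''}$. By continuity, every branch through $r'$ meets exactly one of them. Let $\ell'(r'')$ pair the word along $[r,r')$ with the letters of $\beta$ at the same positions, which $r''$ determines. Let $\ell'$ be empty elsewhere. Then $S$ witnesses $\mathit{Lift}(\hat g\ell,g\ell')$.
\end{proof}

\begin{prop}[Decidability of intuitionistic S1S]\label{s1s}
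It is decidable whether a sentence of S1S is true in the topological model.
\end{prop}
\begin{proof}
We treat a tuple of streams as one stream over the product alphabet. A \emph{prefix formula} is one of the form $\exists n.\,\alpha[0,n)\in L$, where $L$ is a regular language. Code numbers by binary streams that have a prefix containing a $1$ and no prefix containing two. Under this coding, which is correct in HAS, the atomic formulas become prefix formulas. So it suffices to consider formulas built from prefix formulas by $\wedge,\vee,\to$ and stream quantifiers.

For each such $\psi(\alpha)$, we compute a morphism $g$ to a finite monoid and an MSO formula $\Theta$ such that, for every presentation $\ell$ and node $s$,
\[
Y_s\subseteq\sem{\psi(\alpha_\ell)}\iff\Theta(g\ell,s).
\]
We proceed by induction on $\psi$. For a binary connective, we take the product of the two morphisms.
\begin{itemize}
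\item Prefix formula: Let $g$ recognize $LA^*$. Then $\Theta$ says that every branch through $s$ has a finite initial path whose product lies in $g(LA^*)$.
\item $\psi_1\wedge\psi_2$: Both $\Theta_1$ and $\Theta_2$ hold at $s$.
\item $\psi_1\vee\psi_2$: Every branch through $s$ has a node that satisfies $\Theta_1$ or $\Theta_2$.
\item $\psi_1\to\psi_2$: Every extension of $s$, including $s$, that satisfies $\Theta_1$ satisfies $\Theta_2$.
\item $\forall\beta.\,\psi_1$: Use the morphism $\hat g_1$. Let $\Theta(\lambda,s)$ say that $\mathit{Lift}(\lambda,\kappa)$ implies $\Theta_1(\kappa,s)$ for all $\kappa$.
\item $\exists\beta.\,\psi_1$: Use $\hat g_1$ again. Let $\Theta(\lambda,s)$ say that every branch through $s$ has a node $t$ such that $\mathit{Lift}(\lambda,\kappa)$ and $\Theta_1(\kappa,t)$ for some $\kappa$.
\end{itemize}
The first four clauses restate the operations of $\Op$. In the last two, Lemma~\ref{lift} and the induction hypothesis show that the labellings $\kappa$ describe exactly the open sets $\sem{\psi_1(\alpha_\ell,\beta)}$ with $\beta$ continuous.

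For a sentence, the alphabet has one letter. We label every node by this letter and decide $\Theta$ at the root by Rabin's theorem.
\end{proof}

\subsection{Fixed points}

The definitions of $\mu$ and $\nu$ quantify over arbitrary sets of positions, which S1S cannot do. But the set that matters is the fixed point itself, and in the model it can be coded by a stream.

Let $\chi$ be an assertion, with an automaton $(Q,q_0,\cdot)$ as in Corollary~\ref{automaton}. For a stream $\beta$ of subsets of $Q$, consider the property
\[
\gamma_\chi(n):\qquad \exists m\ge n.\ \ q_0\cdot\alpha[n,m)\in\beta(m).
\]
It is expressed by an S1S formula, which quantifies over the run of the automaton. It is also expressed by an assertion about $(\alpha,\beta)$, through a system like that of Lemma~\ref{joins}.

\begin{lem}\label{code}
For every continuous $\alpha$, there is a continuous $\beta$ such that $\sem{\gamma_\chi}_{(\alpha,\beta)}=\sem{\chi}_\alpha$.
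\end{lem}
\begin{proof}
Let $U_n=\sem{\chi}_\alpha(n)$ and put
\[
\beta(y)(m)=\{\,q_0\cdot\alpha(y)[n,m)\mid n\le m,\ Y_{y|m}\subseteq U_n\,\}.
\]
This depends only on $y|m$ and $\alpha(y)[0,m)$, so $\beta$ is continuous. If $y\in U_n$, then $Y_{y|m}\subseteq U_n$ for large $m$, so $y$ lies in the value of $\gamma_\chi(n)$.

Conversely, suppose that $q=q_0\cdot\alpha(y)[n,m)$ is in $\beta(y)(m)$. Then also $q=q_0\cdot\alpha(y)[n',m)$ for some $n'\le m$ with $y\in U_{n'}$. By Lemma~\ref{deriv}(1) and soundness, both $y\in U_n$ and $y\in U_{n'}$ are equivalent to $y\in\sem{\chi_q}_\alpha(m)$. So $y\in U_n$.
\end{proof}

\begin{prop}\label{fix}
From any assertion $\varphi$, one can compute an S1S formula whose value at $\alpha$ and $n$ is $\sem{\varphi}_\alpha(n)$. Hence validity of assertions is decidable.
\end{prop}
\begin{proof}
We translate a formula together with a substitution of already translated assertions for its free variables. These assertions may refer to additional streams. We use induction on the formula, and only fixed points need an argument.

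Let $\chi$ be the substitution instance of $\eta X.\theta$, and let $\gamma=\gamma_\chi$, with a new stream variable $\beta$. The induction hypothesis translates $\theta$ with $\gamma$ substituted for $X$; call the result $\theta'$. For $\mu$ and $\nu$ respectively, we translate $\chi$ by
\begin{gather*}
\forall\beta.\ (\forall k.\,\theta'(k)\to\gamma(k))\to\gamma(n),\\
\exists\beta.\ (\forall k.\,\gamma(k)\to\theta'(k))\wedge\gamma(n).
\end{gather*}
In each case, one inclusion is the induction or coinduction principle, which holds in HAS. The other follows by taking the $\beta$ of Lemma~\ref{code}, for which $\gamma$ denotes the fixed point itself. Decidability follows from Proposition~\ref{s1s}.
\end{proof}

\begin{cor}[Decidability of constructive provability]\label{main}
For any tame assertion $\varphi$ and adequate theory $T$, the following are equivalent:
\begin{enumerate}
\item $\top\vdash\varphi$ is derivable;
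\item $T$ proves $\forall\alpha.\ \alpha\models\varphi$;
\item $\varphi$ is valid.
\end{enumerate}
There is an algorithm that decides whether they hold and, if so, returns a derivation.
\end{cor}
\begin{proof}
(1) implies (2) by Proposition~\ref{sound}, (2) implies (3) by adequacy, and (3) implies (1) by Proposition~\ref{complete}. Proposition~\ref{fix} decides (3), and a derivation is then found by enumeration.
\end{proof}

\section{Relation to Heyting arithmetic and to the trace-based Hoare logic}\label{sec:rel}

\subsection{Embedding of weak monadic logic}

A \emph{weak monadic sentence} about $\alpha$ is built from $m<n$, $\alpha(n)=a$ and $n\in Z$ by the connectives, quantifiers over numbers, and quantifiers over finite sets $Z$, given as finite binary words. First-order sentences are a special case. All of these are sentences of $\mathrm{HA}(\alpha)$, first-order Heyting arithmetic with a symbol for an $A$-valued function.

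\begin{prop}\label{ha}
A weak monadic sentence is provable in $\mathrm{HA}(\alpha)$ iff IZF+DC proves it for all $\alpha$. It is decidable whether this is the case.
\end{prop}
\begin{proof}
We define three classes of formulas by simultaneous induction. \emph{Existential} formulas are built from variables and simple assertions by $\vee$, $a\wedge\nx(-)$ and $\mu$. \emph{Universal} formulas are built from them by $\wedge$, $a\to\nx(-)$ and $\nu$. \emph{Simple} assertions are built from letters and closed existential or universal formulas by $\nx$ and the connectives. They are tame.

Simple assertions have a first-order reading. View a closed existential or universal formula as a finite automaton: its syntax tree, with variables linked back to their binders. The existential formula holds at $n$ iff, for some $m\ge n$, the word $\alpha[n,m)$ leads to a leaf assertion that holds at $m$. The universal formula holds at $n$ iff every leaf assertion so reached holds at the corresponding $m$. With this reading, $\mathrm{HA}(\alpha)$ proves the fixed-point rules, by induction on the length of paths.

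Simple assertions are closed under derivatives and under the construction of Lemma~\ref{joins}. Substituting them into a subformula of a simple assertion again gives a simple assertion. Apart from $\nx$ and the connectives, Section~\ref{sec:calc} forms assertions in no other way. It therefore applies to the calculus restricted to simple assertions. Consequently, every valid simple assertion is provable in $\mathrm{HA}(\alpha)$.

It remains to translate weak monadic sentences into simple assertions, effectively and provably in $\mathrm{HA}(\alpha)$. Code each free variable by an additional binary component $x$ of the stream. Numbers are coded by singletons, which are defined by $\F x\wedge\G(x\to\nx\G\neg x)$. The atomic formulas become $\F(x\wedge\nx\F x')$, $\F(x\wedge a)$ and $\F(x\wedge x')$. Here $\F$ and $\G$ are put in existential and universal form by distinguishing the current letter. Connectives translate to themselves.

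For a quantifier over a finite set, let $\chi$ be the translation of its body, over $A\times\{0,1\}$. Take its automaton from Corollary~\ref{automaton}. Obtain $\chi_q^0$ from $\chi_q$ by replacing each $(a,0)$ by $a$ and each $(a,1)$ by $\bot$. By Lemma~\ref{deriv}, a binary word $v$ of length $m$ satisfies the body iff $\chi_q^0$ holds at $m$, where $q$ is the state reached on $\alpha[0,m)$ paired with $v$. So the existential and universal quantifiers are expressed by the $q_0$-components of the least and the greatest solution, respectively, of
\[
x_q=\chi_q^0\vee\bigvee_{a,i}\bigl(a\wedge\nx x_{q\cdot(a,i)}\bigr),
\qquad
z_q=\chi_q^0\wedge\bigwedge_{a,i}\bigl(a\to\nx z_{q\cdot(a,i)}\bigr).
\]
These are simple. A sentence provable in IZF+DC thus has a valid simple translation, and so it is provable in $\mathrm{HA}(\alpha)$. The converse is trivial, and decidability follows from Corollary~\ref{main}.
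\end{proof}

\subsection{Hoare triples}

In \cite{NU}, a trace is a nonempty, possibly infinite sequence of states. We code a trace over a finite set $\Sigma$ by a stream over $\Sigma\cup\{\#\}$, padding with $\#$ after the last state, if there is one. Then $\mathit{finite}$ is $\F\#$ and $\mathit{infinite}$ is $\G\neg\#$. The postcondition $\mathsf{true}\chop\langle V\rangle$, which expresses partial correctness, is $\G(\neg\#\wedge\nx\#\to V)$. A set of letters stands for their disjunction.

A \emph{schematic} While program has action symbols in place of assignments, and Boolean combinations of test symbols as guards. An interpretation assigns functions on $\N$, the set of states, to the actions and decidable predicates to the tests. Let $\Sigma$ be the set of truth assignments to a finite set of test symbols that includes those of the program. As in \cite{NU}, an action appends the new state to the trace, and a guard test repeats the current one. For $U\subseteq\Sigma$ and an assertion $P$, the triple $\{U\}\,s\,\{P\}$ \emph{holds} if every run of $s$ whose first observation is in $U$ has an observed trace that satisfies $P$. Assumptions about the environment can be put into $P$ as antecedents.

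\begin{prop}\label{hoare}
From a schematic program $s$, one can compute an assertion $\run_s$ with the following property. For tame $P$, an adequate theory proves that $\{U\}\,s\,\{P\}$ holds under all interpretations iff $U\wedge\run_s\vdash P$. This condition is decidable.
\end{prop}
\begin{proof}
The big-step and small-step trace semantics agree constructively \cite{NU09}. In the latter, $s$ has finitely many residual statements $r$. Let $\run_s$ be the $s$-component of the greatest solution of
\[
Z_r=\bigvee_{o\in\Sigma}o\wedge\nx\theta_{r,o}.
\]
Here $\theta_{r,o}$ is $\G\#$ if $r$ is terminal. It is $Z_{r'}$ if $r$ performs an action and continues as $r'$. It is $o\wedge Z_{r'}$ if $r$ tests a guard and, under $o$, continues as $r'$.

By coinduction, every observed trace satisfies $\run_s$. Conversely, let $\alpha\models\run_s$. Interpret all actions as the successor function. Give state $0$ the observation $\alpha(0)$. Give state $j>0$ the observation that follows the $j$th action along $\alpha$, or a default value if there is no such action. This case distinction is decidable: between actions the observation is constant, so if a residual repeats before the next action, no further action occurs. The run from state $0$ then has observed trace $\alpha$.

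So HAS proves that the triple holds under all interpretations iff every stream satisfies $U\wedge\run_s\to P$. This assertion is tame, and Corollary~\ref{main} applies.
\end{proof}

We finally consider the unrestricted connectives of \cite{NU}. A trace $\tau$ satisfies $P\chop Q$ if it has a possibly infinite prefix that satisfies $P$, such that the suffix of $\tau$ at the last position of the prefix, if there is one, satisfies $Q$. The iteration $P^\dagger$ is the greatest predicate $X$ such that every trace in $X$ is a singleton or satisfies $P\chop X$.

\begin{prop}
Over a finite set of states, consider the trace predicates built from finite sets of finite traces, $\mathit{finite}$ and $\mathit{infinite}$ by the intuitionistic connectives, chop and iteration. Truth in the model of entailments between them is decidable.
\end{prop}
\begin{proof}
By Proposition~\ref{s1s}, it suffices to define them in S1S. This is immediate except for iteration. We claim that $\tau$ satisfies $P^\dagger$ iff a stream marks some positions of $\tau$, including $0$, by \emph{stop} or \emph{go}, so that:
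\begin{itemize}
\item a position marked \emph{stop} is the last one, or its singleton trace satisfies $P$;
\item from a position marked \emph{go}, the segment up to and including the next mark (infinite if there is none) contains no $\#$ and satisfies $P$.
\end{itemize}
Given a marking, the suffixes at marked positions form a coinductive invariant for $P^\dagger$.

Conversely, we build the marking one position at a time by DC, which holds in the model. At a position whose suffix is known to satisfy $P^\dagger$, unfold $P^\dagger$. If the suffix or the prefix obtained is a singleton, mark \emph{stop} and mark nothing further. Otherwise, mark \emph{go} and follow the prefix, leaving positions unmarked. If its last position is reached, the suffix there satisfies $P^\dagger$, and we repeat. The claim follows, and its condition is expressible in S1S.
\end{proof}

\section{Examples}\label{sec:ex}

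\subsection{Termination and nondivergence}

Consider the search loop $\mathsf{while}\ \neg B\ \mathsf{do}\ p$, a schematic form of an example in \cite{NU}. Write $t$ and $f$ for the observations at which $B$ is true and false. The assertion $\neg\G f$ says that the search does not fail forever. The postcondition $\neg\G f\to\neg\,\mathit{infinite}$ is provable, since an infinite run can never observe $t$.

The postcondition $\neg\G f\to\mathit{finite}$ is not. Let $\alpha(y)=(ff)^n tt\#^\omega$ if $n$ is the first position with $y(n)\ne0$, and let $\alpha(0^\omega)=f^\omega$. At position $0$, both $\run_s$ and $\neg\G f$ have value $Y$. But $\F\#$ has value $Y\setminus\{0^\omega\}$.

\subsection{Double negation}

Constructive provability cannot be reduced to classical validity by prefixing a double negation. Over $A=\{a,b\}$, the assertion $\F\G a\vee\G\F b$ is classically valid. Let $\alpha(y)(n)$ be $a$ if $y(n)$ is even and $b$ otherwise. Every $Y_s$ contains a point that is eventually even and one that is infinitely often odd. So both disjuncts have empty value, and no adequate theory proves $\neg\neg(\F\G a\vee\G\F b)$ for all streams.

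\subsection{Truth and provability}

The sentence $\neg\forall\alpha.\,(\alpha\models\F b\vee\G a)$ is true in the model. Given $y_0$, let $\alpha(y)(n)$ be $a$ iff $y(n)=y_0(n)$. Then the value of the disjunction omits $y_0$. As the sentence is classically false, HAS does not prove it. So the equivalence of truth and provability in Corollary~\ref{main} does not extend to all of S1S.

\section{Related work}\label{sec:work}

Our starting point is the logic of Nakata and Uustalu \cite{NU}. Bezem, Nakata and Uustalu \cite{BNU} compare particular properties of binary streams and identify the classical principles that their equivalence requires. Some of these properties are not tame as hypotheses or are outside our language.

Lichter and Smolka \cite{LS} study S1S in constructive type theory. They recover the classical theory from a Ramseyan principle, which they show equivalent to B\"uchi complementation, or by restricting to ultimately periodic streams. Our results concern what holds without such a principle. Pradic and Riba \cite{PR} give an intuitionistic variant of S1S whose proofs yield synchronous finite-state functions. It is a dedicated system for synthesis, whereas a proof in ordinary constructive mathematics may look arbitrarily far ahead in a stream.

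Several intuitionistic temporal logics are known to be decidable, including that of expanding posets \cite{BBDF} and a fragment of that of dynamical systems \cite{FD}; see also \cite{Zen}. They allow undecidable atoms, but $\nx$ does not commute with implication in them. They therefore describe a different notion from provability about streams indexed by $\N$.

The rules in Figure~\ref{rules} are those of Kozen \cite{Koz}. Classical completeness is due to Kaivola \cite{Kai} for linear time and to Walukiewicz \cite{Wal} in general. Doumane \cite{Dou} gives a constructive completeness proof for the classical linear-time logic. We use none of these theorems. The idea of proving completeness through a completion that preserves fixed points comes from Santocanale \cite{San}, and derivatives go back to Brzozowski \cite{Brz}. The tree in Lemma~\ref{embed} is a form of the usual construction of a Beth model.

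Rabin's theorem has been applied to intuitionistic semantics before, for instance to propositional quantifiers by Zach \cite{Zac} and to the ordered vector space of reals in Scott's model by Erd\'elyi-Szab\'o \cite{ES}. The blocks in Lemma~\ref{lift} adapt an idea of Holtmann, Kaiser and Thomas \cite{HKT}, who decide whether an $\omega$-regular specification is realized by a continuous function. That problem has one quantifier alternation over a classically interpreted matrix. Proposition~\ref{s1s} allows quantifiers and intuitionistic connectives to be nested arbitrarily.

\section{Conclusions}\label{sec:concl}

For tame assertions, constructive entailment is decidable, is axiomatized by induction and coinduction, and is the same in all the usual foundations from HAS to IZF+DC. For schematic programs, this turns the appeal to the meta-logic in the trace-based Hoare logic into an effective calculus. For arbitrary assertions and for S1S, truth in the topological model is decidable. It remains open whether the calculus is complete when hypotheses contain non-finitary inductive definitions, and we have not determined the complexity of the decision problems.

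\end{document}
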